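\documentclass[aps,prb,preprint,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cT}{{\cal T}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cQ}{{\cal Q}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\artanh}{artanh}
\begin{document}

\title{EXACT BARRIER AND FLUCTUATION DETERMINANT OF\\ POLARON DROPLETS IN NON-DEGENERATE POLYMERS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the static fluctuation problem for the droplets that mediate the decay of the metastable phase of a non-degenerate polymer in the continuum electron-phonon model. A sharp energy inequality shows that the polaron is the lowest pass out of the metastable well among all lattice distortions, in the undoped and in the singly doped chain. We factorize the non-local stability operator of the droplet, prove that it has exactly one unstable mode and one zero mode, and evaluate its determinant. The determinant is an elementary factor divided by the square of a geometric mean of the phonon stiffness. The formula holds across the metastable range, also for thermally populated electrons, and it covers the polarons of the stable phase. For the unstable frequency, the quantum correction to the prefactor and the tunneling action we obtain two-sided bounds. Near degeneracy the numerical coefficient of the classical rate tends to $16\sqrt6\,\pi^2/\Gamma(1/4)^4$.
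\end{abstract}
\maketitle

\section{Introduction and Motivation}

The electronic properties of conjugated polymers are governed by localized distortions of the bond alternation \cite{ssh,tlm}. When the two alternation patterns have different energies, as in {\it cis}-polyacetylene, kinks are confined and the relevant distortions are polarons \cite{bk,cb}. The pattern of higher energy is then metastable, and one may ask how long it lives.

Boyanovsky, de Carvalho and Fraga \cite{bcf} proposed that it decays through polarons of the metastable phase, which act as Langer's critical droplets \cite{langer}. They found the maximum of the energy along the one-parameter polaron family and estimated the rate. Three points were left open. Lower passes outside the family were not excluded. The stability of the transverse modes was presumed. The ratio of fluctuation determinants was not computed and was taken to be of order one.

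The difficulty is that the lattice has no gradient energy of its own. Its spatial rigidity comes from the valence band, so the stability operator is an integral operator whose symbol grows logarithmically. Exact decay prefactors \cite{ms,gn} and the usual methods for determinants \cite{dunne} concern differential operators. Later work on nucleation with fermions treated a scalar field coupled to a Fermi gas \cite{fc}. Phonons around solitons and polarons in polyacetylene were obtained by numerical diagonalization \cite{phon}. The closest analytic work is that of Feinberg and Hillel \cite{fh} on the massive Gross--Neveu model, whose static energy is that of the polymer \cite{tu}. Extending Ref.~\cite{dhn}, they expressed the energy of the stable phase through scattering data and found that its extrema are reflectionless. To our knowledge the phonon determinant of a polaron has not been evaluated in either phase.

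In this article we settle the three points. The central result is
\begin{equation}
\frac{\det{}'L}{\det h}=\frac{c\,\|u'\|^2}{4s^2}\,
\exp\left[-\frac{4s}{\pi}\int_{-\infty}^{\infty}\frac{\ln h(q)}{q^2+4s^2}\,dq\right].
\label{main}
\end{equation}
Here $u$ is the polaron profile, $s$ its inverse width and $L$ its stability operator, and the prime on the determinant removes the translation mode. The function $h(q)$ is the phonon stiffness of the uniform phase, and $c$ is the curvature of the energy along the polaron family. All are given explicitly below.

Some of our tools come from soliton theory. Trace formulas were used by Killip and Vi\c{s}an to characterize KdV solitons variationally \cite{kv}, and squared eigenfunctions are the standard means of linearizing about solitons \cite{sachs}. We combine them with a deformation of the dispersion law, which reduces the non-local determinant to a local one.

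Section II sets up the model and Sec.~III treats the uniform phase. In Sec.~IV we determine the barrier and the stability operator. Section V contains the proof of (\ref{main}) and the thermal rates. Quantum effects are treated in Sec.~VI, and Sec.~VII gives our conclusions.

\section{The model Hamiltonian}

We use the Brazovskii--Kirova Hamiltonian \cite{bk} in the normalization of Ref.~\cite{bcf},
\begin{equation}
H=\int dx\Big\{\frac{\dot\Delta^2+\omega_Q^2\Delta^2}{\pi v_F\lambda\,\omega_Q^2}
+\sum_{\rm spin}\Psi^\dagger\big[-iv_F\tau_3\partial+(\Delta+\Delta_e)\tau_1\big]\Psi\Big\},
\end{equation}
where $\tau_i$ are Pauli matrices. As in that work, the electrons follow the lattice adiabatically and the band is wide.

In the metastable phase $\Delta+\Delta_e=-m<0$. We put $\hbar=k_B=1$, measure energies in units of $m$ and lengths in units of $v_F/m$, and define
\begin{equation}
\sigma=1+u=-\frac{\Delta+\Delta_e}{m},\qquad g=\frac{\Delta_e}{\lambda m},\qquad
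M=\frac{2}{\pi\lambda\omega_Q^2},\qquad P=\tfrac12\|u\|^2 .
\end{equation}
Norms and scalar products are those of $L^2(\mathbb R)$. Profiles $u$ are real, smooth and rapidly decreasing, and their kinetic energy is $\frac12M\|\dot u\|^2$. The parameters considered in Ref.~\cite{bcf} correspond to $0.06\lesssim g\lesssim0.21$.

The square of the electron Hamiltonian reduces to the isospectral pair $(\sigma\mp\partial)(\sigma\pm\partial)$. The first is $-\partial^2+V+1$, with $V=\sigma^2-1-\sigma'$. Let $-s_j^2$, with $1>s_1>s_2>\dots>0$, be the eigenvalues of $-\partial^2+V$. The electronic gap levels are then $\pm(1-s_j^2)^{1/2}$.

The Jost solution that equals $e^{ikx}$ at $+\infty$ behaves at $-\infty$ as $a(k)e^{ikx}+\beta(k)e^{-ikx}$, with $|a|^2=1+|\beta|^2$. We need three standard facts \cite{scat}. The first is the Jost--Pais formula
\[
a(i\kappa)=\det\big[(-\partial^2+V+\kappa^2)(-\partial^2+\kappa^2)^{-1}\big].
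\]
The other two are, for $\kappa>s_1$ and with integrals over the real line,
\begin{align}
\ln a(i\kappa)&=\sum_j\ln\frac{\kappa-s_j}{\kappa+s_j}+\frac\kappa\pi\int\frac{\ln|a(k)|}{k^2+\kappa^2}\,dk,\label{disp}\\
I\equiv\int V\,dx&=-4\sum_js_j+\frac2\pi\int\ln|a(k)|\,dk .\label{zf}
\end{align}

Put $\alpha(\kappa)=I/2\kappa-\ln a(i\kappa)$. At $k=i$ the Jost solution is $\exp(-x+\int_x^\infty u)$, so $\ln a(i)=\int u\,dx$, as found in Ref.~\cite{fh}. Hence $\alpha(1)=P$.

Relative to the uniform phase, the electrons of both spins have energy
\[
-\frac2\pi\int d\nu(p)\,\ln a(i\kappa),\qquad \kappa=\sqrt{1+p^2}.
\]
On the Born--Oppenheimer ground surface, $d\nu=dp$ on $(0,\infty)$. For electrons in equilibrium at half filling and temperature $T$, the same expression gives the free energy, with $d\nu=2\pi T\sum_{j\ge0}\delta\big(p-(2j+1)\pi T\big)\,dp$. We treat the two cases together.

\section{Constant Dimerization}

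The elastic energy relative to the uniform phase is $[(\lambda^{-1}+g)I-2gP]/\pi$. Stationarity at $u=0$ gives the gap equation $\lambda^{-1}+g=\int d\nu/\kappa$, with the integral cut off at the band edge. Once this equation is used the cutoff can be removed, and the total energy becomes
\begin{equation}
E[u]=\frac2\pi\left[\int d\nu\;\alpha(\kappa)-gP\right].\label{energy}
\end{equation}
All that follows refers to this functional.

At second order the Jost--Pais formula gives
\[
\alpha=\frac1{2\kappa}\int\frac{dq}{2\pi}\,\frac{|\hat V(q)|^2}{q^2+4\kappa^2},\qquad V\simeq2u-u'.
\]
Thus $E\simeq\frac12\langle u,hu\rangle$, where $h$ is the Fourier multiplier
\begin{equation}
h(q)=\frac2\pi\left[\int d\nu\,\frac{q^2+4}{\kappa(q^2+4\kappa^2)}-g\right].\label{h}
\end{equation}
The following properties can be read off from (\ref{h}).

i) $h$ is strictly increasing in $q^2$ for $q^2>-4$, and $h\to-2g/\pi$ as $q^2\to-4$.

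ii) $h(0)=2(g_c-g)/\pi$, with $g_c=\int d\nu\,\kappa^{-3}$. The metastable range is $0<g<g_c$.

iii) $h'$ and $h''$ are $O(1/|q|)$ at large real $q$.

On the Born--Oppenheimer surface $g_c=1$ and
\begin{equation}
h(2\sinh\xi)=\frac2\pi(\xi\coth\xi-g),\qquad h(2i\sin\theta)=\frac2\pi(\theta\cot\theta-g).\label{h0}
\end{equation}
For this choice of $\nu$ we also consider the surfaces $E_n=E+n(1-s_1^2)^{1/2}$, on which $n$ electrons or holes occupy the deepest pair of gap levels. We put $s_1=0$ if there is no level. In the notation of Ref.~\cite{bcf}, $n=n_+-n_-+2$.

\section{Polaron Solutions}

For $0<s<1$ let $\omega=\sqrt{1-s^2}$, $y=\artanh s$ and $t_\pm=\tanh(sx\pm y/2)$. The polaron \cite{dhn,bk,cb} is
\begin{equation}
u=-s(t_+-t_-)=-\frac{2s^2}{1+\omega\cosh2sx},\qquad P=P_s\equiv2(y-s).\label{pol}
\end{equation}
It has $\sigma^2-1\mp\sigma'=-2s^2(1-t_\mp^2)$, so it is reflectionless with the single bound state $s_1=s$. Since $dP_s/ds=2s^2/\omega^2$, the family can be labelled by $P\in(0,\infty)$. We write $s(P)$ for the inverse function.

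\subsection{The lowest barrier}

We claim that the polaron has the least energy among all distortions with the same $P$. Insert (\ref{disp}) and (\ref{zf}) into $\alpha$, and use
\[
\frac{d}{ds}\Big[\ln\frac{\kappa+s}{\kappa-s}-\frac{2s}{\kappa}\Big]=\frac{1-s^2}{\kappa(\kappa^2-s^2)}\,\frac{dP_s}{ds}.
\]
For an arbitrary profile this gives
\begin{equation}
P=\sum_jP_{s_j}+\int d\rho,\qquad E=\sum_j\cE(P_{s_j})+\int h(2k)\,d\rho,\label{sum}
\end{equation}
where
\begin{equation}
d\rho=\frac{k^2\ln|a(k)|}{\pi(1+k^2)}\,dk\ge0,\qquad \cE(P)=\int_0^Ph\big(2is(P')\big)\,dP'.
\end{equation}

By property i), $\cE$ is strictly concave, and hence strictly subadditive. Moreover $\int h\,d\rho\ge h(0)\int d\rho\ge\cE(\int d\rho)$, with equality only if $\rho=0$. Therefore $E\ge\cE(P)$. The first sum rule also gives $s_1\le s(P)$, so
\begin{equation}
E_n[u]\ \ge\ \cE_n(P)\equiv\cE(P)+n\sqrt{1-s(P)^2}.\label{ineq}
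\end{equation}

For $P>0$, equality requires $\rho=0$ and a single bound state. Then $V$ is a one-soliton potential \cite{scat}. It determines $\sigma$, which is minus the logarithmic derivative of the Jost solution at $k=i$. Thus {\it equality holds in (\ref{ineq}) only for the translates of the polaron.}

For $n=0$ the curve $\cE_0$ starts from its local minimum at $P_-=0$ and has a single maximum $P_+$, located by $h(2is)=0$.

On the Born--Oppenheimer surfaces, with $s=\sin\theta$, Eq.~(\ref{h0}) gives $\cE_n'=\frac2\pi[(\theta-n\pi/4)\cot\theta-g]$. This is the curve studied in Ref.~\cite{bcf}. At its stationary points,
\begin{equation}
\theta-g\tan\theta=\frac{n\pi}4,\qquad \cE_n=\frac4\pi(s-gy),\qquad
c\equiv\cE_n''=\frac{\omega^2-g}{\pi s^3}.\label{stat}
\end{equation}
For $n=1$ there is a minimum $P_-$ followed by a maximum $P_+$ when $\arccos\sqrt g-\sqrt{g(1-g)}>\pi/4$, that is, for $g<0.163\ldots$. Otherwise, and for all $n\ge2$, the curve is monotonic.

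Write $E_\pm=\cE_n(P_\pm)$. By (\ref{ineq}), any configuration with energy below $E_-$ has $P>P_+$. An $L^2$-continuous path from the metastable minimum to such a configuration must therefore cross the sphere $P=P_+$, where its energy is at least $E_+$. The polaron family attains this value and continues to arbitrarily low energy. {\it The activation energy over all paths is exactly $E_+-E_-$, and every optimal path passes through the critical polaron.}

\subsection{Small fluctuations}

From now on $u$ is a polaron with $\cE_n'(P_s)=0$ and $c=\cE_n''(P_s)\neq0$. Put $b=s(t_++t_-)$. From $s^2t_+t_-=s^2+u$ we obtain
\begin{equation}
u'=-bu,\quad b^2=4s^2+4u+u^2,\quad b'=-2u-u^2,\quad u''=4s^2u+6u^2+2u^3.\label{ids}
\end{equation}
Define
\begin{equation}
\cT=\partial^2-2b\,\partial+4(s^2+u),\qquad Q=-\partial^2+4s^2,\qquad X=\cT Q^{-1}.
\end{equation}
The operator $X$ is bounded. We also write $Q$ for its symbol $q^2+4s^2$. We now show that the second variation of $E_n$ is
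\begin{equation}
L=XhX^*+c\,|u\rangle\langle u| .\label{L}
\end{equation}

Perturb $u$ by $\epsilon\eta$, with $\eta$ smooth and of compact support. Then $\delta V=\epsilon(2\sigma\eta-\eta')+\epsilon^2\eta^2$. The unperturbed Jost solution is $\psi=e^{ikx}(st_--ik)/(s-ik)$. The function $(\sigma+\partial)\psi$ is $1+ik$ times the same expression with $t_+$. With $q=2k$ it follows that
\[
(2\sigma+\partial)\psi^2=\frac{1+ik}{2(s-ik)^2}\,\cT e^{iqx}.
\]

The Wronskian of $\psi$ with the perturbed Jost solution $\psi_\epsilon$ gives $|2k\beta|=|\int\delta V\,\psi\psi_\epsilon\,dx|$. Hence, at fixed $k\neq0$,
\[
\frac{k^2|\beta|^2}{1+k^2}=\epsilon^2\,\big|\widehat{X^*\eta}(q)\big|^2+O(\epsilon^3).
\]
On the support of $\eta$ both Jost solutions are uniformly bounded, and they equal $e^{ikx}+O(1/k)$ at large $k$. Thus $|k\beta|\le C|\epsilon|/(1+|k|)$. Since $\ln|a|=\frac12\ln(1+|\beta|^2)\le\frac12|\beta|^2$, dominated convergence gives
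\[
\int h\,d\rho=\tfrac12\epsilon^2\langle\eta,XhX^*\eta\rangle+o(\epsilon^2),\qquad \int d\rho=O(\epsilon^2).
\]

The function $ka(k)$ is analytic in $\epsilon$ and in $k$ for ${\rm Im}\,k>-s$. At $\epsilon=0$ it is $k(k-is)/(k+is)$, whose zeros are simple. So at most one new bound state appears, and it has $s_2=O(\epsilon)$. It contributes $O(\epsilon^3)$ to (\ref{sum}). The first sum rule now gives $P_{s_1}=P_s+\epsilon\langle u,\eta\rangle+O(\epsilon^2)$, and the second gives (\ref{L}).

We need three properties of $X$.

i) {\it The kernel of $X^*$.} By (\ref{ids}),
\[
\cT^*=\partial^2+2b\,\partial+4s^2-2u^2=u\,(\partial^2-2u-2u^2)\,u^{-1}.
\]
Every polaron solves $(\ln|u|)''=2u+u^2$. Differentiating this equation in $x$ and in $P$ shows that $\cT^*$ annihilates $u'$ and $u_P\equiv\partial u/\partial P$. Since $\cT^*$ is of second order, these two functions span $\ker X^*$. They have opposite parity, and $\langle u,u_P\rangle=1$. We write $\eta_0=u'/\|u'\|$ and $\eta_1=u_P/\|u_P\|$, and let $\Pi$ be the orthogonal projection on their span.

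ii) {\it $X$ is bounded below.} Integration by parts and (\ref{ids}) give
\begin{equation}
\|Qv\|^2-\|\cT v\|^2=\int\big[2b'|v'|^2+8u^2(1+s^2+u)|v|^2\big]dx .\label{W}
\end{equation}
Let $r=-u\in(0,2)$. The condition $b^2\ge0$ reads $r^2\ge4(r-s^2)$. It implies $0\le b'\le2s^2$ and $1+s^2-r>0$. It also implies $r^2(1+s^2-r)\le\frac43s^4$. Indeed, the left side is at most $r^2-4(r-s^2)^2$ for $r\ge s^2$, and at most $r^2(2-r/s^2)\le s^4$ for $r<s^2$.

Now compare (\ref{W}) with $\|Qv\|^2=\|v''\|^2+8s^2\|v'\|^2+16s^4\|v\|^2$. For every $s$ we obtain
\begin{equation}
0\le W\equiv1-X^*X\le\tfrac23 .\label{Wb}
\end{equation}
Equation (\ref{W}) also shows that $W$ is trace class. The range of $X$ is closed, and the left inverse $X^+=(1-W)^{-1}X^*$ obeys $XX^+=1-\Pi$.

iii) {\it Two intertwining relations.} Let $L_Q=Q-6b'$. This is the linearization of the last equation in (\ref{ids}), so
\begin{equation}
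L_Qu'=0,\qquad L_Qu_P=-\frac{4\omega^2}{s}\,u .\label{LQ}
\end{equation}
We claim that
\begin{equation}
\cT^*\partial\,\cT=Q^2\partial,\qquad L_Q\,\partial\,\cT=\cT Q\,\partial .\label{int}
\end{equation}
Put $d=2b^2-4s^2$ and $\bar d=4s^2-2u^2$, so that $\partial\cT=\partial^3-2b\partial^2+d\,\partial+4u'$. Multiplying out,
\begin{align*}
\cT^*\partial\cT={}&\partial^5+[d+\bar d-4b^2-4b']\partial^3\\
&+[4u'+2b(d-\bar d)+2d'-4bb'-2b'']\partial^2\\
&+[d\bar d+2bd'+d''+8bu'+8u'']\partial+4(\cT^*u'),\\
L_Q\partial\cT-\cT Q\partial={}&[12bb'-2d'+2b''-4u']\partial^2\\
&-[8s^2b'+6b'd+d''+8u'']\partial+4(L_Qu').
\end{align*}
By (\ref{ids}) and $b''=2u'-2bb'$, the five brackets equal $-8s^2$, $0$, $16s^4$, $0$ and $0$. This proves (\ref{int}).

The count of modes follows from (\ref{L}) and i). The operator $L$ is non-negative on the functions orthogonal to $u$, while $\langle u_P,Lu_P\rangle=c$. If $L\eta=0$, pairing with $u_P$ gives $\langle u,\eta\rangle=0$. Then $X^*\eta=0$, and so $\eta\propto u'$. {\it The critical polaron ($c<0$) has exactly one unstable mode and one zero mode. The polaron at a minimum ($c>0$) has one zero mode and no unstable mode.}

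\section{Decay of the Metastable State: Thermal Activation}

Let $-\mu$ be the negative eigenvalue of $L$, and $\Omega=\sqrt{\mu/M}$ the unstable frequency. For $T>\Omega/2\pi$, the Gaussian transition-state rate \cite{langer,affleck} of an undoped chain of length $\ell$ is
\begin{equation}
\frac\Gamma\ell=\frac{\Omega}{2\pi}\,\frac{\|u'\|}{\sqrt{2\pi T}}\,\frac{\cQ}{|\cD|^{1/2}}\,e^{-E_+/T},\qquad
\cQ=\prod_{j\ge1}\frac1{D(z_j)},\label{rate}
\end{equation}
where $z_j=M(2\pi jT)^2$ and
\begin{align}
\cD&=\det\big[h^{-1/2}(L+|\eta_0\rangle\langle\eta_0|)h^{-1/2}\big],\\
D(z)&=\det\big[(h+z)^{-1/2}(L+z)(h+z)^{-1/2}\big].
\end{align}
The quantity $\cD$ is the left side of (\ref{main}). The factor $\cQ$ equals one for a classical lattice. We shall see that $\cD$ and $D(z)$ are ordinary Fredholm determinants, so that no further regularization is needed.

\subsection{The determinant}

The idea is to change $h$ in (\ref{L}) while keeping $X$ fixed. Call a smooth symbol $\varphi(q)$ admissible if it has a positive lower bound and the first two derivatives of $f=\ln\varphi$ are $O(1/|q|)$. The symbols $h$, $h+z$ with $z>0$, and $Q$ are admissible. Define the geometric mean
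\begin{equation}
G[\varphi]=\exp\left[\frac{2s}{\pi}\int\frac{\ln\varphi(q)}{q^2+4s^2}\,dq\right].
\end{equation}
In particular $G[Q]=16s^2$. We prove in three steps that
\begin{equation}
\det\big[\varphi^{-1/2}(X\varphi X^*+\Pi)\varphi^{-1/2}\big]=\frac{\det(1-W)}{G[\varphi]^2}.\label{szego}
\end{equation}

i) {\it Trace-class estimates.} Let $\langle q\rangle=(1+q^2)^{1/2}$. An operator is trace class if its Fourier kernel obeys
\[
|K(q,q')|+|\partial_qK(q,q')|\le C\langle q-q'\rangle^{-2}\langle q'\rangle^{-3/2}.
\]
To see this, cut the kernel into unit squares. Each block is a product of two Hilbert--Schmidt maps, $L^2\to H^1\to L^2$ on unit intervals, and the resulting bounds on the trace norms are summable.

Multiply the Fourier kernel of $X$ by a smooth factor $F=(q-q')J(q,q')$. The constant-coefficient part of $X$ drops out, and the result is
\[
-\frac{J(q,q')}{2\pi Q(q')}\big[2q'\,\widehat{b'}(q-q')+4i\,\widehat{u'}(q-q')\big].
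\]
Since $b'$ and $u'$ are Schwartz functions, this kernel is trace class whenever
\begin{equation}
|J|+|\partial_qJ|\le C\langle q-q'\rangle^{C}\langle q'\rangle^{-1/2}.\label{J}
\end{equation}

Now use $f(q)-f(q')=(q-q')\int_0^1f'\big(q'+t(q-q')\big)dt$, together with $\langle q'+p\rangle^{-1}\le\sqrt2\langle p\rangle/\langle q'\rangle$ and $e^{|f(q)-f(q')|}\le C\langle q-q'\rangle^C$. They show that (\ref{J}) holds for $F=f(q')-f(q)$. It also holds for $F=e^{\tau[f(q')-f(q)]/2}-1$ and its $\tau$ derivatives, uniformly for $0\le\tau\le1$.

Hence $[X,f]$ is trace class, and $\varphi^{-\tau/2}X\varphi^{\tau/2}-X$ is smooth in $\tau$ in the trace norm. If $f_R$ denotes $f$ cut off smoothly at scale $|q|\sim R$, then (\ref{J}) holds for $f_R$ uniformly in $R$. Thus $[X,f_R]\to[X,f]$ in the trace norm.

ii) {\it A trace formula.} The operator $XfX^+-f=[X,f]X^+-f\Pi$ is trace class. We claim that
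\begin{equation}
\Tr(XfX^+-f)=-2\ln G[\varphi].\label{trace}
\end{equation}
By i) it suffices to prove this for $f$ of compact support.

Define $Sv=\partial\cT\int_0^xv$. The undifferentiated integral appears only multiplied by $u'$, so $SQ^{-1}$ is bounded. By (\ref{int}), $\cT^*S=Q^2$, and therefore $(X^+)^*=(1-\Pi)SQ^{-1}$. The operator in (\ref{trace}) has a continuous kernel in $x$, so its trace is
\[
\int dx\int\frac{dq}{2\pi}\,\frac{f(q)}{Q^2}\Big[\cT e^{iqx}\;\overline{(1-\Pi)Se^{iqx}}-Q^2\Big].
\]

The bracket decays exponentially in $x$, uniformly on the support of $f$, and we integrate over $x$ first. For $q\ne0$ the function $(1-\Pi)Se^{iqx}$ differs from $(\cT e^{iqx})'/iq$ by an element of $\ker\cT^*$. That element integrates to zero against $\cT e^{iqx}$. Write $\cT e^{iqx}=\chi e^{iqx}$, with $\chi=4s^2+4u-q^2-2iqb$. By (\ref{ids}), the rest of the bracket is a total derivative:
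\[
|\chi|^2+\frac iq\,\chi\bar\chi'-Q^2=-2Q\,b'+\frac{i}{2q}\big(|\chi|^2\big)'.
\]
As $x\to\pm\infty$ we have $b\to\pm2s$ and $|\chi|\to Q$. The integral over $x$ is therefore $-8sQ$, which proves (\ref{trace}).

iii) {\it Deformation of the symbol.} Define $Z_\tau:L^2\oplus\mathbb C^2\to L^2$ by
\[
Z_\tau(v,a_0,a_1)=\varphi^{-\tau/2}\big(X\varphi^{\tau/2}v+a_0\eta_0+a_1\eta_1\big).
\]
The left side of (\ref{szego}) is $\det Z_1Z_1^*$. The operator $Z_0$ is invertible, and $\det Z_0Z_0^*=\det Z_0^*Z_0=\det(1-W)$.

By i), $Z_\tau-Z_0$ is trace class, so $Z_\tau$ has index zero. If $Z_\tau^*\eta=0$, then $\varphi^{-\tau/2}\eta$ lies in $\ker X^*$ and is orthogonal to it, so $\eta=0$. Thus $Z_\tau$ is invertible.

On functions with bounded Fourier support, differentiation gives
\[
2\,\frac{dZ_\tau}{d\tau}\,Z_\tau^{-1}=\varphi^{-\tau/2}(XfX^+-f)\,\varphi^{\tau/2}.
\]
Compress both sides to $|q|\le R$. There $\varphi^{\pm\tau/2}$ are bounded and cancel under the trace. Letting $R\to\infty$ and using (\ref{trace}),
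\[
\frac d{d\tau}\ln\det Z_\tau Z_\tau^*=2\,{\rm Re}\Tr\Big(\frac{dZ_\tau}{d\tau}Z_\tau^{-1}\Big)=-2\ln G[\varphi].
\]
Integration over $\tau$ proves (\ref{szego}).

We next include the rank-one term of (\ref{L}). Since $u=XX^+u+\eta_1/\|u_P\|$, we have $\varphi^{-1/2}u=Z_1w$ with $w=(\varphi^{-1/2}X^+u,\,0,\,1/\|u_P\|)$. The operator $(1\oplus1\oplus0)+c|w\rangle\langle w|$ has determinant $c/\|u_P\|^2$. For any real $c$ it follows that
\begin{equation}
\det\Big[\varphi^{-1/2}\big(X\varphi X^*+c|u\rangle\langle u|+|\eta_0\rangle\langle\eta_0|\big)\varphi^{-1/2}\Big]
=\frac{c\,\det(1-W)}{\|u_P\|^2\,G[\varphi]^2}.\label{gen}
\end{equation}

It remains to find $\det(1-W)$, which does not depend on $\varphi$. We obtain it from the choice $\varphi=Q$, for which the operator is local:
\begin{equation}
L_Q=XQX^*-\frac{4\omega^2}{s}|u\rangle\langle u| .\label{local}
\end{equation}
To verify (\ref{local}), note that a Schwartz function $\eta$ differs from $Sv$, with $v=Q^{-2}\cT^*\eta$, by an element of $\ker\cT^*$. On that kernel the two sides agree by (\ref{LQ}). On $Sv$ both give $\cT Qv$, by (\ref{int}) and because $\langle u,Sv\rangle=-\langle\cT^*u',\int_0^xv\rangle=0$.

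By the Jost--Pais formula, $\det[(L_Q+z)(Q+z)^{-1}]$ is the Wronskian of the two Jost solutions of $L_Q+z$, divided by $2\sqrt{4s^2+z}$. At $z=0$ these solutions are $\pm\omega u'/8s^3$. Their Wronskian vanishes there, and its $z$ derivative is the integral of their product. The determinant with the zero eigenvalue replaced by one is therefore $-\omega^2\|u'\|^2/256s^7$. Comparison with (\ref{gen}) gives
\begin{equation}
\det(1-W)=\frac{\|u'\|^2\|u_P\|^2}{4s^2}.
\end{equation}
Finally we set $\varphi=h$ in (\ref{gen}) and obtain
\begin{equation}
\cD=\frac{c\,\|u'\|^2}{4s^2\,G[h]^2},\label{D}
\end{equation}
which is (\ref{main}).

The derivation used only $h(0)>0$ and the stationarity of the polaron. It therefore applies also to the polarons of the degenerate polymer ($g=0$), and to the polarons and bipolarons of the stable phase ($g<0$).

\subsection{The unstable frequency and the rate}

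Let $N=XhX^*$. By (\ref{Wb}), $N\ge\frac13h(0)(1-\Pi)$. The negative eigenvalue of $L$ is determined by $B(\mu)=0$, where
\begin{equation}
B(z)=1+c\,\langle u,(N+z)^{-1}u\rangle .
\end{equation}
Separating the component of $u$ along $\eta_1$, we find for $z>0$
\begin{equation}
0\le\langle u,(N+z)^{-1}u\rangle-\frac1{z\|u_P\|^2}\le\frac{\|u\|^2-\|u_P\|^{-2}}{z+h(0)/3}.\label{res}
\end{equation}
Write $\mu=|c|\zeta^2$. Then (\ref{res}) at $z=\mu$ gives
\begin{equation}
\frac1{\|u_P\|}\le\zeta\le\|u\|,\qquad
\frac1{\zeta^2}\ge\|u_P\|^2\Big(1-\frac{3|c|\,\|u\|^2}{h(0)}\Big).\label{zeta}
\end{equation}
The value $\zeta=1/\|u_P\|$ corresponds to restricting the motion to the polaron family. That approximation can only underestimate $\Omega$.

When (\ref{D}) is inserted into (\ref{rate}), both $\|u'\|$ and $c$ cancel. With the units restored,
\begin{equation}
\frac\Gamma\ell=s\,\zeta\,G[h]\;\frac{\sqrt\lambda\,\omega_Q}{2\pi}\,\frac m{v_F}\sqrt{\frac mT}\;\cQ\;e^{-E_+/T}.\label{final}
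\end{equation}

Close to the limit of metastability, $g\to g_c$, we have $s\to0$ and $u\simeq-s^2\,{\rm sech}^2sx$. The ratio of the first two bounds in (\ref{zeta}) then tends to
\begin{equation}
\lim_{s\to0}\|u\|\,\|u_P\|=\Big(\frac89+\frac{4\pi^2}{135}\Big)^{1/2}\approx1.087 .\label{ratio}
\end{equation}

In the opposite limit, $g\to0$ on the Born--Oppenheimer surface, Eq.~(\ref{stat}) gives $\omega\simeq2g/\pi$, $c=O(g)$ and $\|u\|^2=O(\ln g^{-1})$. By (\ref{zeta}), $\zeta\|u_P\|\to1$. Moreover $u_P+\frac14(2-t_+^2-t_-^2)\to0$ in norm, so $\|u_P\|^2\to1/6$ and $\zeta\to\sqrt6$.

In the same limit the weight in $G$ becomes $d\xi/(\pi\cosh\xi)$. With this weight the geometric mean of $|\coth\xi|$ is $2$. That of $|\xi|$ is $4\pi^3/\Gamma(1/4)^4$, by the tabulated integral \cite{gr}
\[
\int_0^\infty\frac{\ln\xi}{\cosh\xi}\,d\xi=\pi\ln\frac{\sqrt{2\pi}\,\Gamma(3/4)}{\Gamma(1/4)}.
\]
The coefficient in (\ref{final}) thus has the exact limit
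\begin{equation}
\lim_{g\to0}s\,\zeta\,G[h]=\frac{16\sqrt6\,\pi^2}{\Gamma(1/4)^4}\approx2.24 .\label{limit}
\end{equation}
Here the Gaussian approximation is made before the limit $g\to0$ is taken, since the top of the barrier flattens in that limit.

\subsection{Induced decay}

A chain with one extra carrier starts from the polaron at $P_-$ and escapes over the polaron at $P_+$. Both have a translation mode, so the length of the chain drops out. The rate per carrier is $\Omega/2\pi$ times the ratio of the two Gaussian integrals. Equation (\ref{D}) evaluates each of them, with the result
\begin{equation}
\Gamma_1=\frac{\zeta_+}{2\pi}\sqrt{\frac{c_-}{M}}\;\frac{s_+G_+[h]}{s_-G_-[h]}\;\frac{\cQ_+}{\cQ_-}\;e^{-(E_+-E_-)/T}.\label{doped}
\end{equation}
The subscripts refer to the two solutions of (\ref{stat}) with $n=1$.

\section{Quantum Fluctuations and Tunneling}

The phonon frequency of polyacetylene exceeds room temperature, so the factor $\cQ$ matters in practice. It is also controlled by (\ref{szego}). From $1=X(1-W)^{-1}X^*+\Pi$ we have
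\[
N+z=X\big[h+z+zW(1-W)^{-1}\big]X^*+z\Pi .
\]
Take $\varphi=h+z$ and factor out $Z_1$ and $Z_1^*$ as before. The middle operator has determinant $z^2\det[1+z\varphi^{-1}W(1-W)^{-1}]$. Multiplying by (\ref{szego}), and by the factor $B(z)$ from the rank-one term of $L$, we obtain
\begin{equation}
D(z)=\frac{z^2\,B(z)}{G[h+z]^2}\,\det(1-K_z),\qquad
K_z=\sqrt{\frac h{h+z}}\;W\sqrt{\frac h{h+z}} .\label{Dz}
\end{equation}

By (\ref{Wb}), $0\le K_z\le\frac23$. The expansion of $\ln\det(1-K_z)$ in traces therefore converges geometrically for all values of the parameters, and
\begin{equation}
\Tr K_z\le-\ln\det(1-K_z)\le\big(\tfrac32\ln3\big)\Tr K_z .
\end{equation}
The trace follows from (\ref{W}), with $\int u=-2y$, $\int u^2=4(y-s)$ and $\int u''=0$:
\begin{equation}
\Tr K_z=\int\frac{dq}{2\pi}\,\frac{h\,A(q)}{h+z},\qquad
A(q)=\frac{8sq^2+32(2s-s^3-2\omega^2y)}{(q^2+4s^2)^2}.
\end{equation}

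The products and sums over $z_j$ are elementary. With $\Theta(q)=\sqrt{h(q)/M}/2T$ they give
\begin{equation}
\cQ=\frac{G[\sinh\Theta/\Theta]^2}{\prod_{j\ge1}B(z_j)}\,
\exp\Big[\vartheta\int\frac{dq}{4\pi}(\Theta\coth\Theta-1)A(q)\Big]\label{Q}
\end{equation}
for some $\vartheta$ with $1\le\vartheta\le\frac32\ln3\approx1.65$.

Each $B(z_j)$ is bracketed by (\ref{res}). At the critical polaron one can say more. The function $z\langle u,(N+z)^{-1}u\rangle$ increases from $\zeta^2$ at $z=\mu$ towards $\|u\|^2$. Hence $1/\prod_jB(z_j)$ is at least $(\Omega/2T)/\sin(\Omega/2T)$. It is at most the same expression with $\Omega$ replaced by $\bar\Omega=\|u\|\sqrt{|c|/M}$, provided $T>\bar\Omega/2\pi$.

The rate (\ref{rate}) diverges at $T_c=\Omega/2\pi$, which is the usual criterion for the crossover to tunneling \cite{affleck,bcf}. By (\ref{zeta}),
\begin{equation}
\frac1{\|u_P\|}\le2\pi T_c\sqrt{\frac M{|c|}}\le\|u\| .
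\end{equation}

At zero temperature the WKB rate is proportional to $e^{-2S_0}$. Here $S_0$ is the infimum of $\int\sqrt{2M(E_n-E_-)}\,\|du\|$ over paths from the metastable minimum to the allowed region beyond the barrier. Let $P_e>P_+$ solve $\cE_n(P_e)=E_-$. By (\ref{ineq}), every such path sweeps the interval $[P_-,P_e]$. Along the path $|dP|\le\sqrt{2P}\,\|du\|$. Therefore
\begin{equation}
\int_{P_-}^{P_e}\sqrt{2M(\cE_n-E_-)}\,\frac{dP}{\sqrt{2P}}\ \le\ S_0\ \le\
\int_{P_-}^{P_e}\sqrt{2M(\cE_n-E_-)}\;\|u_P\|\,dP .
\end{equation}
The upper bound is the action along the polaron family, the path used in Ref.~\cite{bcf}. The lower bound holds for all paths. For $n=0$ and $g\to1$ we have $P_e\to0$, and by (\ref{ratio}) the two bounds then agree to within $9\%$.

\section{Conclusions}

Within the adiabatic continuum model, the polaron droplet proposed in Ref.~\cite{bcf} is the lowest transition state and has a single unstable direction. Its static fluctuation determinant is given exactly by (\ref{main}). The physical content of this formula is that the polaron removes two modes from the phonon band, distributed over momenta with the Lorentzian density $4s/[\pi(q^2+4s^2)]$. The resulting rates are (\ref{final}) for the undoped chain and (\ref{doped}) for a single carrier.

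The unstable frequency, the quantum factor and the tunneling action have been bounded rather than evaluated. The bounds on the frequency coincide near degeneracy, which gives the constant (\ref{limit}). Our rates are those of Gaussian transition-state theory. They omit recrossings of the barrier, which can lower the true rate \cite{ghss}, and they omit non-adiabatic effects. The latter may matter at small $g$, where the gap levels of the droplet approach each other. The factorization (\ref{L}) gives an explicit starting point for studying both corrections.

\end{document}
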